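\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Xan}{X^{\mathrm{an}}}
\newcommand{\Xdiv}{X^{\mathrm{div}}}
\newcommand{\vtriv}{v_{\mathrm{triv}}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\dd}{d}
\DeclareMathOperator{\qd}{\underline{d}}
\DeclareMathOperator{\en}{E}
\DeclareMathOperator{\ii}{I}
\DeclareMathOperator{\jj}{J}
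\DeclareMathOperator{\pp}{P}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\IN}{IN}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\CPSH}{CPSH}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\title{The $L^p$ completions of the space of test configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boucksom and Jonsson described the $\dd_1$-completion of the space of test
configurations of a polarized variety. They predicted that, under the envelope
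property, the $\dd_p$-completion consists of the non-Archimedean potentials of
finite energy that are $L^p$ with respect to their own Monge--Amp\`ere measure.
We prove this for all $p\in[1,\infty)$, in any characteristic. With no
assumption on the variety, we identify the completion modulo translation with an
explicit space of measures. We also compare $\dd_p$ to Monge--Amp\`ere integrals
with optimal constants, and show that it is the length metric of a Finsler norm.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The size of a test configuration can be measured by an $L^p$-norm for any
$p\ge1$. The exponent $1$ is the one used in uniform K-stability, while optimal
degenerations are usually normalized with the exponent $2$. Variational
arguments take place in the corresponding completions. This paper describes
them for every finite $p$.

Let $X$ be an integral projective variety of dimension $n\ge1$ over an
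algebraically closed field $k$, and let $L$ be an ample $\Q$-line bundle. We
follow the notation of Boucksom and Jonsson~\cite{BJ21}. The space $\cN_\R$ of
norms, or filtrations, on the section ring of $L$ contains the set $\cT_\Z$ of
ample test configurations. Two norms $\chi,\chi'$ have a relative spectral
measure $\sigma(\chi,\chi')$ on $\R$, whose moments define pseudo-metrics
\[
 \dd_p(\chi,\chi')=\Big(\int|\la|^p\,d\sigma(\chi,\chi')\Big)^{1/p}.
\]
By~\cite[Theorem~A]{BJ21}, the metric space associated to $(\cT_\Z,\dd_p)$ is
the space $\cH_\Q$ of rational Fubini--Study functions on the Berkovich space
$\Xan$, where $k$ is trivially valued. For $p=1$, its completion is described
in~\cite[Theorem~B]{BJ21}, by means of the spaces $\cE^1$ and $\cM^1$ of
functions and measures of finite energy.

\subsection*{Functions and measures of finite $p$-energy}

For $p\in[1,\infty)$, set
\begin{align*}
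 \cE^p&:=\{\f\in\cE^1\mid\f\in L^p(\MA(\f))\},\\
 \cM^p&:=\{\text{Radon probability measures $\mu$ on $\Xan$}\mid
          \cE^p\subset L^p(\mu)\}.
\end{align*}
For $p=1$ the second definition agrees with the usual one. In the introduction
of~\cite{BJ21}, the authors state the expectation that $\cE^p$ is the
$\dd_p$-completion whenever $(X,L)$ has the envelope property. Our main result
confirms this, and extends each part of their Theorem~B to all $p$. We write
$\qd_p$ for the quotient of $\dd_p$ by the translation action of $\R$.

\begin{thmA}
Let $(X,L)$ be any polarized variety, and let $p\in[1,\infty)$.
\begin{itemize}
\item[(i)] The metric $\dd_p$ on $\cH_\Q$ has a unique extension to a metric on
$\cE^p$ that is continuous along decreasing nets, and $\cH_\Q$ is dense. Its
topology is the coarsest refinement of the weak topology for which
$\jj_p(\f):=\dd_p(\f,\sup\f)$ is continuous.
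\item[(ii)] The space $(\cE^p,\dd_p)$ is complete iff $(X,L)$ has the envelope
property.
\item[(iii)] There is a unique metric $\dd_p\ge\dd_1$ on $\cM^p\subset\cM^1$
for which $\MA\colon(\cE^p/\R,\qd_p)\to(\cM^p,\dd_p)$ is an isometric embedding
with dense image. This metric is always complete.
\item[(iv)] The map $\MA\colon(\cN_\R/\R,\qd_p)\to(\cM^p,\dd_p)$ is an isometry,
and it identifies $\cM^p$ with the Hausdorff completion of the space of test
configurations modulo translation.
\end{itemize}
\end{thmA}

The description of the completion extends to Orlicz norms, Lorentz norms and
other symmetric norms; see Theorem~\ref{thm:compl}.

In a recent preprint, Fang, Han and Xia~\cite{FHX26}, building on work of
Wu~\cite{Wu26}, prove that the envelope property holds iff $X$ is unibranch; the
necessity was known from~\cite{BJ22}. We use their theorem only for the next
statement.

\begin{corB}
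For any polarized variety and any $p\in[1,\infty)$, the Hausdorff completion of
$(\cT_\Z,\dd_p)$ is the space $\cE^p$ of the normalization of $(X,L)$.
\end{corB}

Theorem~A is the counterpart of results of Darvas~\cite{Dar15} and
Guedj--Zeriahi~\cite{GZ07} on compact K\"ahler manifolds. On the non-Archimedean
side, the closest earlier work besides~\cite{BJ21} is that of
Inoue~\cite{Ino22}, for $k=\C$. He attaches Duistermaat--Heckman measures to psh
functions (see also~\cite{Xia21}), defines energy classes by their moments, and
proves under the envelope property that the exponential class is complete for an
Orlicz-type metric. For complex manifolds, Finski~\cite{Fin23} identifies
$\dd_p$ with the chordal distance between geodesic rays.

\subsection*{Comparison with Monge--Amp\`ere integrals}

The case $p=1$ rests on a formula for $\dd_1$ in terms of the Monge--Amp\`ere
energy. We use instead the following inequality. Set
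\[
 \kappa_{n,p}:=\min_{b\ge0}\Big(\int_0^1|1-br|^p\,nr^{n-1}dr\Big)^{1/p}.
\]
This number increases with $p$, and
$\kappa_{n,1}=2^{1/(n+1)}-1$, $\kappa_{n,2}=1/(n+1)$.

\begin{thmC}
For all $p\in[1,\infty)$ and $\f,\p\in\cE^p$ we have
\[
 \kappa_{n,p}^p\int|\f-\p|^p\MA(\p)\le\dd_p(\f,\p)^p
 \le\int(\f-\p)_+^p\MA(\p)+\int(\p-\f)_+^p\MA(\f).
\]
On every polarized variety, each of the two inequalities is an equality for some
pair of distinct real Fubini--Study functions.
\end{thmC}

For $p=1$ and unspecified constants, this is~\cite[Theorem~5.8]{BJ21}. Sharp
inequalities of this kind with one of the two functions constant appear
in~\cite{DGS21,Zha22}; in that case only the Brunn--Minkowski inequality is
needed.

To prove Theorem~C, we consider the volume of the norms defined by a fixed
finite set of divisorial valuations. It is a concave function of finitely many
variables. Its partial derivatives split the spectral measure into one piece for
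each valuation, in a relative version of Inoue's moment measures. The symmetry
and the signs of its second derivatives then give a differential inequality for
suitable sums of these pieces (Theorem~\ref{thm:diff}), which takes the place of
the Brunn--Minkowski inequality.

\subsection*{Finsler length}

In the K\"ahler case, $\dd_p$ is defined by minimizing the length of paths. The
same formula holds here, and expresses $\dd_p$ exactly in terms of the
Monge--Amp\`ere operator. Denote by $\CPSH$ the space of continuous $L$-psh
functions.

\begin{thmD}
For any polarized variety, $p\in[1,\infty)$ and $\f_0,\f_1\in\CPSH$, we have
\[
 \dd_p(\f_0,\f_1)=\inf\int_0^1\|\dot\f_t\|_{L^p(\MA(\f_t))}\,dt,
\]
where the infimum is over the paths $(\f_t)$ in $\CPSH$ from $\f_0$ to $\f_1$
that are piecewise $C^1$ for the supnorm. Piecewise affine paths give the same
infimum.
\end{thmD}

\subsection*{Organization}

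In~\S\ref{sec:back} we state the results that we use, and extend spectral
measures to the $\dd_1$-completion. The differential inequality is proved
in~\S\ref{sec:vol}, and Theorem~C in~\S\ref{sec:comp}. We prove
Theorem~A~(i)--(ii) and Corollary~B in~\S\ref{sec:compl}, the rest of Theorem~A
in~\S\ref{sec:meas}, and Theorem~D in~\S\ref{sec:finsler}.

\subsection*{Notation and conventions}
\begin{itemize}
\item The field $k$ has any characteristic. We set $R_m=H^0(X,mL)$ and
$N_m=\dim R_m$. Degrees are always sufficiently divisible, and limits in the
degree are taken for divisibility.
\item We write $x_\pm=\max\{\pm x,0\}$. On $\R^N$, this operation and $\vee$,
$\wedge$ act coordinatewise, $(\be_i)$ is the standard basis, and
$\one=\sum_i\be_i$.
\item The words `increasing' and `decreasing' are meant in the weak sense.
\item The \emph{quantile function} of a probability measure $\nu$ on $\R$ is the
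decreasing function on $(0,1)$ that pushes Lebesgue measure to $\nu$. We write
$\nu\preceq\nu'$ if the quantile functions are so ordered. Equivalently,
$\nu(a,\infty)\le\nu'(a,\infty)$ for all $a$, or
$\int g\,d\nu\le\int g\,d\nu'$ for all bounded, increasing, Lipschitz $g$.
\end{itemize}

\section{Background}\label{sec:back}

This section fixes notation and prepares the approximation arguments used later.
Details on the recalled material are in~\cite{BJ21,BJ22}.

\subsection{Norms and spectral measures}

Norms are written additively. A norm $\chi\in\cN_\R$ thus corresponds to a
multiplicative, linearly bounded filtration $\{s\in R_m\mid\chi(s)\ge\la\}$, and
$(\chi+a)(s)=\chi(s)+ma$ on $R_m$. Two norms $\chi,\chi'$ have a joint
orthogonal basis $(s_j)$ on $R_m$. The numbers $\chi(s_j)-\chi'(s_j)$ form their
relative spectrum. After division by $m$ they equidistribute to a compactly
supported probability measure $\sigma(\chi,\chi')$, see~\cite{CM15}
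and~\cite[Theorem~3.3]{BJ21}. We denote its quantile function by
$\La(\chi,\chi')$, so that $\dd_p(\chi,\chi')=\|\La(\chi,\chi')\|_{L^p(0,1)}$.

The sum $\sum_j\chi(s_j)$ over a basis of $R_m$ is largest when the basis is
$\chi$-orthogonal, and it is then equal to $mN_m(\vol(\chi)+o(1))$. Computing in
a joint orthogonal basis gives $\int\La(\chi,\chi')=\vol(\chi)-\vol(\chi')$ and
\begin{equation}\label{equ:roof}
 \int(\la-a)_+\,d\sigma(\chi,\chi')=\vol(\chi)-\vol(\chi\wedge(\chi'+a)).
\end{equation}
The operation $\wedge$ is $\dd_1$-Lipschitz~\cite[Lemma~3.2]{BJ21}.

\begin{lem}\label{lem:lip}
The function $\La(\chi,\chi')$ increases with $\chi$ and decreases with $\chi'$.
As a map to $L^1(0,1)$, it is $1$-Lipschitz for $\dd_1$ in each variable.
\end{lem}

\begin{proof}
Let $(s_j)$ be a joint orthogonal basis of $R_m$, and let $a\in\R$. We have
$\chi-\chi'>a$ on the nonzero vectors in the span of those $s_j$ that satisfy
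this inequality, and $\chi-\chi'\le a$ on those in the span of the others. Hence
\begin{equation}\label{equ:minmax}
 \#\{j\mid\chi(s_j)-\chi'(s_j)>a\}
 =\max\{\dim U\mid U\subset R_m,\ \chi-\chi'>a\text{ on }U\setminus\{0\}\}.
\end{equation}
This proves monotonicity. If $\chi_1\ge\chi_2$, it follows that
\[
 \|\La(\chi_1,\chi')-\La(\chi_2,\chi')\|_{L^1}
 =\vol(\chi_1)-\vol(\chi_2)=\dd_1(\chi_1,\chi_2).
\]
In general, use
$\dd_1(\chi_1,\chi_2)=\dd_1(\chi_1,\chi_1\wedge\chi_2)
+\dd_1(\chi_1\wedge\chi_2,\chi_2)$.
The second variable is treated in the same way.
\end{proof}

\subsection{Pluripotential theory}

We have $\cH_\Q\subset\cH_\R\subset\CPSH\subset\cE^1\subset\PSH$, and every psh
function is a decreasing limit of functions in $\cH_\Q$. The weak topology is
that of pointwise convergence on the set $\Xdiv$ of divisorial valuations, which
contains the trivial valuation $\vtriv$. The strong topology of $\cE^1$ also
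requires convergence of the energy $\en$; decreasing nets with limit in $\cE^1$
converge strongly. We have $\sup\f=\f(\vtriv)$ and $\MA(0)=\delta_{\vtriv}$. A
measure $\mu$ has finite energy if $\en(\f)-\int\f\,d\mu$ is bounded above on
$\cH_\Q$. Until~\S\ref{sec:meas}, $\cM^1$ denotes the set of such measures.

Norms and functions are related by
\[
 \FS_d(\chi)(v)=\tfrac1d\max_{s\in R_d\setminus\{0\}}\{\chi(s)-v(s)\},\qquad
 \IN(\f)(s)=\inf_{v\in\Xan}\{v(s)+m\f(v)\}\quad(s\in R_m).
\]
The functions $\FS_d(\chi)\in\cH_\R$ increase to a bounded function $\FS(\chi)$.
For $\f\in\cH_\R$ we have $\FS_d(\IN(\f))=\f$ and $\vol(\IN(\f))=\en(\f)$, and
we identify $\f$ with $\IN(\f)$. We will use the following results.

\begin{itemize}
\item[(P1)] For $p<\infty$ we have $\dd_p(\FS_d(\chi),\chi)\to0$, and $\cH_\Q$
is $\dd_p$-dense in $\cN_\R$~\cite[Theorems~A and~3.18, Corollary~3.19]{BJ21}.
\item[(P2)] The metric $\dd_1$ extends to $\cE^1$ and defines the strong
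topology; it is complete iff the envelope property holds. There is a complete
metric $\dd_1$ on $\cM^1$, finer than the weak topology of measures, for which
$\MA$ maps $\cE^1/\R$ and $\cN_\R/\R$ isometrically onto dense
subsets~\cite[Theorem~B]{BJ21}.
\item[(P3)] There is $\alpha>0$ such that
$\|\f-\f'\|_{L^1(\mu)}\le C\dd_1(\f,\f')^\alpha$ when $\f,\f'$ and $\mu$ range
over bounded subsets of $\cE^1$ and $\cM^1$, with $C$ depending on these
subsets~\cite[Theorem~5.13]{BJ21}.
\item[(P4)] Each $\chi\in\cN_\R$ maximizes
$\chi'\mapsto\vol(\chi')-\int\FS(\chi')\MA(\chi)$ on
$\cN_\R$~\cite[Proposition~7.8]{BJ21}.
\item[(P5)] For a finite set $\Sigma=\{v_1,\dots,v_N\}\subset\Xdiv$ and
$c\in\R^N$, define $\chi_c(s):=\min_i\{v_i(s)+mc_i\}$ on $R_m$. Then
$\MA(\chi_c)$ is supported in $\Sigma$. If $\f\in\cH_\Q$ and $\Sigma$ is large
enough, then $\IN(\f)=\chi_c$ with
$c_i=\f(v_i)$~\cite[Theorems~7.13 and~6.12, Proposition~6.5]{BJ21}.
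\end{itemize}

\subsection{The $\dd_1$-completion}

To avoid the envelope property, we work in the Hausdorff completion $\hE^1$ of
$(\cN_\R,\dd_1)$. By (P1) and (P2), it contains $\cH_\Q\subset\cE^1$ as dense
subsets, and $\hE^1=\cE^1$ iff the envelope property holds. Translations act by
isometries, with $\dd_1(\f+a,\f)=|a|$. Thus $\hE^1/\R$ is a complete metric
space, and we get an isometric bijection
\begin{equation}\label{equ:MAbij}
 \MA\colon\hE^1/\R\overset{\sim}{\longrightarrow}\cM^1.
\end{equation}

By Lemma~\ref{lem:lip}, $\La(\f,\p)\in L^1(0,1)$ and its law $\sigma(\f,\p)$
extend continuously to $\f,\p\in\hE^1$. On $\cE^1$ we have
$\int\La(\f,0)=\en(\f)$. Moreover, $\La(\f,0)$ still increases with
$\f\in\cE^1$, since ordered functions have ordered decreasing approximations.

By (P3), each $\f\in\hE^1$ determines an element of $L^1(\mu)$ for every
$\mu\in\cM^1$, again denoted by $\f$, and (P3) remains valid on $\hE^1$. For the
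image of a norm $\chi$, this element is $\FS(\chi)$, by (P1) and monotone
convergence.

\begin{lem}\label{lem:cont}
If $g\colon\R\to\R$ is Lipschitz, then $(\f,\p,\mu)\mapsto\int g(\f-\p)\,d\mu$
is continuous on $\hE^1\times\hE^1\times\cM^1$.
\end{lem}

\begin{proof}
By (P3), the integral is continuous in $(\f,\p)$, uniformly for $\mu$ in a
bounded set. It is continuous in $\mu$ when $\f,\p$ lie in the dense subset
$\cH_\Q$, since the integrand is then continuous.
\end{proof}

\subsection{Symmetric norms}

For a measurable function $g$ on a probability space with measure $\mu$, let
$g^*$ be the quantile function of the law of $|g|$. A \emph{weight} is a nonzero
bounded decreasing function $\theta\colon(0,1)\to\R_{\ge0}$. By a
\emph{symmetric norm} $\tau$ we mean one of the form
\[
 \|g\|_{\tau,\mu}=\sup_{\theta\in\Theta}\int_0^1g^*\theta\in[0,\infty],
\]
where $\Theta$ is a set of weights with $\sup_\Theta\int\theta=1$. It lies
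between the $L^1$ and $L^\infty$ norms. By Hardy's lemma~\cite[Chapter~2]{BS88},
\begin{equation}\label{equ:hardy}
 \int(|g|-a)_+\,d\mu\le\int(|h|-a)_+\,d\nu\ \text{ for all }a\ge0
 \quad\Longrightarrow\quad\|g\|_{\tau,\mu}\le\|h\|_{\tau,\nu}.
\end{equation}
We say that $\tau$ is \emph{regular} if
$\omega(\e):=\sup_\Theta\int_0^{\min\{\e,1\}}\theta$ tends to $0$ with $\e$. For
all $\delta>0$, Markov's inequality gives
\begin{equation}\label{equ:reg}
 \|g\|_{\tau,\mu}\le\delta+
 \|g\|_{L^\infty(\mu)}\,\omega\big(\delta^{-1}\|g\|_{L^1(\mu)}\big).
\end{equation}
The $L^p$ norms with $p<\infty$ are regular symmetric norms. So are the Lorentz
norms $L^{p,q}$ with $1\le q\le p<\infty$ and the Orlicz norms of finite Young
functions, after normalization.

For $\f,\p\in\hE^1$ we set $\dd_\tau(\f,\p):=\|\La(\f,\p)\|_\tau\in[0,\infty]$.
In particular, this defines $\dd_p$ on $\hE^1$.

\begin{lem}\label{lem:dtau}
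For each weight $\theta$ and $\f_1,\f_2,\f_3\in\hE^1$ we have
\begin{equation}\label{equ:tri}
 \int\La(\f_1,\f_3)^*\theta\le\int\La(\f_1,\f_2)^*\theta
 +\int\La(\f_2,\f_3)^*\theta.
\end{equation}
The function $\dd_\tau$ is $\dd_1$-lower semicontinuous, and it is a complete
metric on $\hE^1$ with values in $[0,\infty]$.
\end{lem}

\begin{proof}
By~\cite[Theorem~3.1]{BE21}, any permutation invariant norm on $\R^{N_m}$,
applied to relative spectra, defines a metric on the set of norms on $R_m$. View
vectors as step functions on $(0,1)$, apply this to $x\mapsto\int x^*\theta$,
and let $m\to\infty$. This gives~\eqref{equ:tri} on $\cN_\R$. All terms are
$\dd_1$-continuous since $\theta$ is bounded, so~\eqref{equ:tri} holds on
$\hE^1$. Taking the supremum over $\Theta$ shows that $\dd_\tau\ge\dd_1$ is a
lower semicontinuous metric. A $\dd_\tau$-Cauchy sequence $(\f_j)$ has a
$\dd_1$-limit $\f$, and
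$\dd_\tau(\f_j,\f)\le\liminf_l\dd_\tau(\f_j,\f_l)$ tends to $0$.
\end{proof}

\section{The volume of a divisorial norm}\label{sec:vol}

In this section we decompose the spectral measure of two Fubini--Study
functions, and prove a differential inequality for the pieces.

\subsection{Derivatives of the volume}

Fix $\Sigma=\{v_1,\dots,v_N\}\subset\Xdiv$. For $c\in\R^N$, write
\[
 V(c):=\vol(\chi_c),\qquad\MA(\chi_c)=\sum_i\mu_i(c)\,\delta_{v_i},
\]
using (P5). By (P2), the functions $\mu_i$ are continuous and invariant under
translation by $\R\one$. We also have
\begin{equation}\label{equ:orth}
 \FS(\chi_c)(v_i)\le c_i,\quad\text{with equality if }\mu_i(c)>0.
\end{equation}
Indeed, the inequality is clear. If it is strict, then the index $i$ never
achieves the minimum that defines $\chi_c$. It can then be dropped, and
$\mu_i(c)=0$ by (P5).

\begin{prop}\label{prop:V}
The following properties hold.
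\begin{itemize}
\item[(i)] The function $V$ is concave and $C^1$, and $\partial_iV=\mu_i$.
\item[(ii)] For $j\ne i$, $\mu_i(c)$ is an increasing function of $c_j$.
\item[(iii)] If $c^0=(\f(v_j))_j$ with $\f\in\cH_\Q$, then
$\mu_i(tc+(1-t)c^0)\ge t^n\mu_i(c)$ for all $c\in\R^N$ and $t\in[0,1]$.
\end{itemize}
\end{prop}

\begin{proof}
By (P4) and~\eqref{equ:orth}, we have
$V(c')-\mu(c)\cdot c'\le V(c)-\mu(c)\cdot c$ for all $c,c'$. Thus $V$ has a
supergradient at each point, which depends continuously on the point. This
proves (i).

We have $\chi_{c\wedge c'}=\chi_c\wedge\chi_{c'}$ and
$\chi_{c\vee c'}\ge\max\{\chi_c,\chi_{c'}\}$. Summing over a joint orthogonal
basis of $R_m$ for $\chi_c,\chi_{c'}$ and letting $m\to\infty$, we get
\[
 V(c\vee c')+V(c\wedge c')\ge V(c)+V(c').
\]
For $\delta>0$, the difference $V(c+\delta\be_i)-V(c)$ therefore increases with
$c_j$, which proves (ii).

For (iii), write $\f=l^{-1}\max_a\{\log|s_a|+\la_a\}$ with $s_a\in R_l$, and
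suppose that the maximum at $v_i$ is achieved for $a=0$. Then
$v_j(s_0)+lc^0_j\ge\la_0$ for all $j$, with equality for $j=i$. By continuity we
may assume $t\in(0,1)\cap\Q$. Set $c^t:=tc+(1-t)c^0$, and write $m':=m/t=m+rl$
with $r\in\N$. For $s\in R_m$ we then have
\[
 v_j(ss_0^r)+m'c^t_j\ge v_j(s)+mc_j+r\la_0,\quad\text{with equality for }j=i.
\]
Set $F_c^\la R_m:=\{\chi_c\ge\la\}$ and let $\delta>0$. The subspace
$F^\la_{c-\delta\be_i}R_m$ of $F^\la_cR_m$ is defined by
$v_i(s)+mc_i\ge\la+m\delta$. Since $m\delta=m't\delta$, multiplication by
$s_0^r$ induces an injection
\[
 F^\la_cR_m/F^\la_{c-\delta\be_i}R_m\hookrightarrow
 F^{\la+r\la_0}_{c^t}R_{m'}/F^{\la+r\la_0}_{c^t-t\delta\be_i}R_{m'}.
\]
The integral over $\la\in\R$ of the dimension of the left-hand side is
$mN_m(V(c)-V(c-\delta\be_i)+o(1))$, and similarly on the right. As
$mN_m/(m'N_{m'})\to t^{n+1}$, we obtain
\[
 t^{n+1}\big(V(c)-V(c-\delta\be_i)\big)\le V(c^t)-V(c^t-t\delta\be_i).
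\]
Dividing by $t\delta$ and letting $\delta\to0$ proves (iii).
\end{proof}

\subsection{Decomposition of the spectral measure}

Let $\f,\p\in\cH_\Q$. Choose $\Sigma$ as in (P5) for both functions, and set
\[
 c^0_i:=\f(v_i),\qquad u_i:=\f(v_i)-\p(v_i).
\]
Thus $\IN(\f)=\chi_{c^0}$ and $\IN(\p)=\chi_{c^0-u}$. The function
$W(y):=V(c^0)-V(c^0-y_+)$ is Lipschitz on $\R^N$ and $C^1$ off the coordinate
hyperplanes. Its partial derivatives are
\[
 w_i(y):=\begin{cases}\mu_i(c^0-y_+)&\text{if }y_i>0,\\
 0&\text{if }y_i\le0.\end{cases}
\]
For $a\in\R$ we set $F_i(a):=w_i(u-a\one)$.

\begin{lem}\label{lem:pi}
There are positive measures $\pi_i$ on $\R$ with $\pi_i(a,\infty)=F_i(a)$. The
measure $\pi_i$ has mass $\MA(\p)(\{v_i\})$ and compact support in
$(-\infty,u_i]$. Furthermore, $\sigma(\f,\p)=\sum_i\pi_i$.
\end{lem}

\begin{proof}
For $a\ge u_i$ we have $F_i(a)=0$. For $a<u_i$, translation invariance gives
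$F_i(a)=\mu_i(c^0-u\vee a\one)$. The $i$-th coordinate of the argument is then
constant, and the other ones decrease with $a$. By Proposition~\ref{prop:V}~(ii),
$F_i$ is decreasing. It is right continuous, and equal to
$\mu_i(c^0-u)=\MA(\p)(\{v_i\})$ for $a<\min_ju_j$. This proves the first two
assertions. Finally, \eqref{equ:roof} reads
$\int(\la-a)_+\,d\sigma(\f,\p)=W(u-a\one)$. Differentiating at
$a\notin\{u_1,\dots,u_N\}$ gives $\sigma(\f,\p)(a,\infty)=\sum_iF_i(a)$.
\end{proof}

\begin{thm}\label{thm:diff}
For each $b\in\R$ we have the inequality of measures on $\R$
\[
 \sum_{u_i>b}(u_i-\la)\,d\pi_i(\la)\le n\sum_{u_i>b}F_i(\la)\,d\la.
\]
\end{thm}

\begin{proof}
All derivatives are taken in the sense of distributions. By
Proposition~\ref{prop:V}~(ii),
\begin{equation}\label{equ:sym}
 \partial_jw_i=\partial_iw_j\le0\quad\text{for }i\ne j.
\end{equation}
By Proposition~\ref{prop:V}~(iii), $w_i(ty)-t^nw_i(y)\ge0$ for $t\in(0,1)$.
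Dividing by $1-t$ and letting $t\to1$ gives
\begin{equation}\label{equ:euler}
 \sum_jy_j\partial_jw_i\le nw_i.
\end{equation}
Set $S:=\{i\mid u_i>b\}$ and $D:=\sum_j\partial_j$. The open set
\[
 \Omega:=\{y\in\R^N\mid y_i>y_j\text{ for all }i\in S,\ j\notin S\}
\]
contains $u$ and is invariant under $\R\one$. By the symmetry
in~\eqref{equ:sym},
\[
 \sum_{i\in S}\Big(\sum_jy_j\partial_jw_i-y_iDw_i\Big)
 =\sum_{i\in S}\sum_{j\notin S}(y_j-y_i)\partial_jw_i,
\]
and the right-hand side is nonnegative on $\Omega$. With~\eqref{equ:euler}, this
shows that
\[
 T:=\sum_{i\in S}(nw_i-y_iDw_i)=\sum_{i\in S}\big((n+1)w_i-D(y_iw_i)\big)
\]
is nonnegative on $\Omega$.

It remains to restrict this inequality to the line $u+\R\one$. Let
$\zeta\in C^\infty_c(\R)$ be nonnegative. The distribution
$\int\zeta(a)T(\cdot-a\one)\,da$ is nonnegative on $\Omega$, and is given by the
function
\[
 G(z)=\sum_{i\in S}\int\big((n+1)\zeta(a)-(z_i-a)\zeta'(a)\big)\,
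 w_i(z-a\one)\,da.
\]
Since $w_i$ is bounded, and continuous off $\{y_i=0\}$, $G$ is continuous by
dominated convergence. Hence $G(u)\ge0$. Integration by parts gives
\[
 G(u)=\sum_{i\in S}\Big(n\int\zeta F_i\,da-\int\zeta(a)(u_i-a)\,d\pi_i(a)\Big),
\]
and the result follows.
\end{proof}

\section{Spectral measures and Monge--Amp\`ere measures}\label{sec:comp}

Here we prove Theorem~C, as a special case of an inequality for convex
functions.

\subsection{The comparison theorem}

For a convex function $f\colon\R\to\R_{\ge0}$, set
\[
 f^\flat(t):=\inf_{b\ge0}\int_0^1f(t-br)\,nr^{n-1}dr.
\]

\begin{thm}\label{thm:comp}
Let $\f,\p\in\hE^1$, and set $u:=\f-\p$. Then:
\begin{itemize}
\item[(i)] $u_\star\MA(\f)\preceq\sigma(\f,\p)\preceq u_\star\MA(\p)$;
\item[(ii)] for each convex function $f\colon\R\to\R_{\ge0}$ that tends to
$+\infty$ at $-\infty$, we have
\[
 \int f^\flat(u)\MA(\p)\le\int f\,d\sigma(\f,\p).
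\]
\end{itemize}
\end{thm}

\begin{proof}
Assume first that $\f,\p\in\cH_\Q$, and use the notation of~\S\ref{sec:vol}. By
Lemma~\ref{lem:pi},
\[
 \sigma(\f,\p)(a,\infty)=\sum_{u_i>a}F_i(a)\le\MA(\p)(\{u>a\}).
\]
This is the second half of (i). The first half follows by exchanging $\f$ and
$\p$.

For (ii), set $\Phi(t,a):=\int_0^1f((1-r)t+ra)\,nr^{n-1}dr$, so that
$f^\flat(t)=\inf_{a\le t}\Phi(t,a)$. The function $\Phi$ is nonnegative and
convex in $a$. Its right derivative
\[
 \partial_a\Phi(t,a)=\int_0^1f'((1-r)t+ra)\,nr^n\,dr
\]
increases with $t$, and integration by parts in $r$ gives
\begin{equation}\label{equ:Phi}
 f(a)=\Phi(t,a)-\tfrac1n(t-a)\,\partial_a\Phi(t,a).
\end{equation}
Put $g:=(\partial_a\Phi)_+$ and
\[
 h(t,\la):=\int_{-\infty}^\la g(t,a)\,da=\Phi(t,\la)-\inf_{a\le\la}\Phi(t,a).
\]
For $\la\le t$ we have $h(t,\la)\le\Phi(t,\la)-f^\flat(t)$. As
$g\ge\partial_a\Phi$, \eqref{equ:Phi} yields
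\begin{equation}\label{equ:point}
 h(t,\la)-\tfrac1n(t-\la)g(t,\la)\le f(\la)-f^\flat(t)\quad\text{for }\la\le t.
\end{equation}

Let $t_1<\dots<t_q$ be the distinct values of the $u_i$. Apply
Theorem~\ref{thm:diff} to $\{i\mid u_i\ge t_l\}$, and integrate the nonnegative
function $g(t_l,\cdot)-g(t_{l-1},\cdot)$, with the convention $g(t_0,\cdot)=0$.
Summing over $l$ and using Fubini's theorem, we get
\[
 \frac1n\sum_i\int(u_i-\la)g(u_i,\la)\,d\pi_i
 \le\sum_i\int g(u_i,\la)F_i(\la)\,d\la=\sum_i\int h(u_i,\la)\,d\pi_i.
\]
Since $\la\le u_i$ on the support of $\pi_i$, \eqref{equ:point} now gives
$\sum_i\int(f(\la)-f^\flat(u_i))\,d\pi_i\ge0$. By Lemma~\ref{lem:pi}, this
is~(ii).

Now let $\f,\p\in\hE^1$. By Lemmas~\ref{lem:lip} and~\ref{lem:cont}, (i) follows
by density. So does (ii) when $f$ is Lipschitz, since $f^\flat$ is then
Lipschitz as well. A general $f$ is the increasing limit of the Lipschitz convex
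functions $f_j(x):=\inf_y\{f(y)+j|x-y|\}$, $j\ge1$. As $f_1$ tends to $+\infty$
at $-\infty$, for fixed $t$ the infima defining $f_j^\flat(t)$ can be restricted
to a compact interval independent of $j$. Thus $f_j^\flat$ increases to
$f^\flat$ by Dini's lemma, and monotone convergence concludes the proof.
\end{proof}

\begin{exam}\label{exam:sharp}
No value of $f^\flat$ in (ii) can be increased, whatever $(X,L)$ is. Choose $l$
such that $\bigoplus_mR_{lm}$ is generated by $R_l$, and pick a nonzero
$s_0\in R_l$. Set $\chi(s):=l\max\{j\mid s_0^j\text{ divides }s\}$. This norm is
generated by its restriction to $R_l$, and its filtration consists of the spaces
$s_0^jR_{m-lj}$. Hence $\sigma(\chi,0)(x,\infty)=(1-x)^n$ for $x\in[0,1]$. For
$t\in\R$ and $b\ge0$, the function $\f:=\FS(b\chi+t-b)\in\cH_\R$ therefore
satisfies
\[
 \f_\star\MA(0)=\delta_t,\qquad
 \int f\,d\sigma(\f,0)=\int_0^1f(t-br)\,nr^{n-1}dr.
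\]
\end{exam}

\subsection{Optimal constants}

\begin{proof}[Proof of Theorem~C]
We prove the inequalities for all $\f,\p\in\hE^1$, allowing infinite values. The
upper bound follows by applying Theorem~\ref{thm:comp}~(i) to the monotone
functions $\la_+^p$ and $\la_-^p$. For $f=|\cdot|^p$ we have
$f^\flat(t)=\kappa_{n,p}^pt^p$ if $t\ge0$, and $f^\flat(t)=|t|^p$ if $t\le0$. As
$\kappa_{n,p}\le1$, Theorem~\ref{thm:comp}~(ii) gives the lower bound. The upper
bound is an equality when $\f-\p$ is constant. The lower bound is an equality in
Example~\ref{exam:sharp}, with $\p=0$, $t=1$ and the minimizing $b$.
\end{proof}

The minimizer is $b=2^{1/(n+1)}$ for $p=1$ and $b=(n+2)/(n+1)$ for $p=2$, which
gives the values stated in the introduction.

\begin{cor}\label{cor:tau}
For any symmetric norm $\tau$ and $\f,\p\in\hE^1$, with $u=\f-\p$, we have
\[
 \kappa_{n,1}\|u\|_{\tau,\MA(\p)}\le\dd_\tau(\f,\p)
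 \le\|u_+\|_{\tau,\MA(\p)}+\|u_-\|_{\tau,\MA(\f)}.
\]
\end{cor}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:comp}~(i). For $f=(|\cdot|-a)_+$,
Jensen's inequality gives $f^\flat(t)\ge(\kappa_{n,1}|t|-a)_+$. The lower bound
thus follows from Theorem~\ref{thm:comp}~(ii) and~\eqref{equ:hardy}.
\end{proof}

\begin{rmk}
For valuations $v,w$ of linear growth, with norms $\chi_v,\chi_w$, we have
$\MA(\chi_w)=\delta_w$, $\FS(\chi_w)(w)=0$ and
$\dd_\infty(v,w)=\max\{\FS(\chi_v)(w),\FS(\chi_w)(v)\}$,
see~\cite[\S7.6]{BJ21}. The above proof thus gives
$\kappa_{n,p}\dd_\infty(v,w)\le\dd_p(v,w)$, a sharp form of the equivalence of
$\dd_p$ and $\dd_\infty$ in~\cite[Corollary~E]{BJ21}. Computing on monomials
shows that equality holds on $\mathbb{P}^n$ for $v=\ord_H$ and $w=(b-1)\ord_x$,
where $H$ is a hyperplane, $x\notin H$, and $b>1$ is the minimizer.
\end{rmk}

\section{Completions}\label{sec:compl}

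In this section we identify the completion of $\cH_\Q$ and its topology. We then
prove Theorem~A~(i)--(ii) and Corollary~B.

\subsection{Density and completeness}

Let $\tau$ be a regular symmetric norm, and let $L^\tau(\mu)$ be the closure of
$L^\infty(\mu)$ for $\|\cdot\|_{\tau,\mu}$. Set
\[
 \hE^\tau:=\{\f\in\hE^1\mid\f\in L^\tau(\MA(\f))\},\qquad
 \cE^\tau:=\hE^\tau\cap\cE^1.
\]
For the $L^p$ norm we write $\hE^p$. By Corollary~\ref{cor:tau},
\begin{equation}\label{equ:Ep}
 \hE^p=\{\f\in\hE^1\mid\dd_p(\f,0)<\infty\}.
\end{equation}

\begin{thm}\label{thm:compl}
For each regular symmetric norm $\tau$, the completion of $(\cH_\Q,\dd_\tau)$ is
$(\hE^\tau,\dd_\tau)$. It coincides with $\cE^\tau$ iff the envelope property
holds.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:dtau}, the completion is the $\dd_\tau$-closure of $\cH_\Q$ in
$\hE^1$. If $\f_j\in\cH_\Q$ and $\dd_\tau(\f_j,\f)\to0$, then
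$\|\f_j-\f\|_{\tau,\MA(\f)}\to0$ by Corollary~\ref{cor:tau}, so $\f\in\hE^\tau$.

Conversely, let $\f\in\hE^\tau$ and $\mu:=\MA(\f)$. Choose $\f_j\in\cH_\Q$ with
$\dd_1(\f_j,\f)\to0$. By (P3) for $\delta_{\vtriv}$, we have $\f_j\le C$ for
some $C>0$. Hence $\f\le C$ almost everywhere for each measure in $\cM^1$. Fix
$t\in\N$, and set $\rho_j:=\max\{\f_j,-t\}\in\cH_\Q$. Then
\[
 (\rho_j-\f)_-\le g_j,\qquad(\rho_j-\f)_+\le g_j+(\f+t)_-,\qquad
 \text{where }g_j:=\min\{C+t,|\f_j-\f|\}.
\]
The $\rho_j$ are uniformly bounded, so the measures $\MA(\rho_j)$ are bounded in
$\cM^1$. By (P3), the $L^1$ norms of $g_j$ for $\mu$ and for $\MA(\rho_j)$ tend
to $0$. So do the $\tau$-norms, by~\eqref{equ:reg}. Corollary~\ref{cor:tau} now
gives
\[
 \limsup_j\dd_\tau(\rho_j,\f)\le\|(\f+t)_-\|_{\tau,\mu}.
\]
If $g$ is bounded and $t\ge\sup|g|$, then $(\f+t)_-\le|\f-g|$. As
$\f\in L^\tau(\mu)$, the right-hand side thus tends to $0$ as $t\to\infty$. This
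proves the first assertion.

If the envelope property holds, then $\hE^1=\cE^1$, and hence
$\hE^\tau=\cE^\tau$. Conversely, assume $\hE^\tau=\cE^\tau$.
By~\cite[Lemma~5.17]{BJ22}, it suffices to show that the psh envelope $\pp(g)$
of each $g\in C^0(\Xan)$ is continuous. The functions $\f_d:=\FS_d(\IN(g))$
increase to $\pp(g)$, see~\cite[\S2.6 and \S4.4]{BJ21}, so $\pp(g)$ is lower
semicontinuous. They are uniformly bounded and $\dd_1$-Cauchy, hence
$\dd_\tau$-Cauchy by~\eqref{equ:reg}. Their limit $\f$ lies in $\cE^1$ by
assumption, and $\f_d\le\f\le g$ on $\Xdiv$. A psh function that lies below an
upper semicontinuous function on $\Xdiv$ does so
everywhere~\cite[Theorem~4.22]{BJ22}. Thus $\f_d\le\f\le g$ on $\Xan$, and
$\pp(g)=\f$ is upper semicontinuous as well.
\end{proof}

\subsection{The topology}

\begin{prop}\label{prop:top}
Let $(\f_j)$ be a net in $\hE^p$, and let $\f\in\hE^p$. Then
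$\dd_p(\f_j,\f)\to0$ in each of the following cases:
\begin{itemize}
\item[(i)] $\dd_1(\f_j,\f)\to0$ and $\dd_p(\f_j,0)\to\dd_p(\f,0)$;
\item[(ii)] $\f_j\to\f$ weakly in $\cE^p$, and $\jj_p(\f_j)\to\jj_p(\f)$.
\end{itemize}
\end{prop}

\begin{proof}
Set $\La_j:=\La(\f_j,0)$ and $\La:=\La(\f,0)$. In case (i), $\La_j\to\La$ in
$L^1$ and the $L^p$ norms converge, so $\La_j\to\La$ in $L^p$. Put
$g_j:=\La(\f_j,\f)^*$, and fix $\e\in(0,1)$. Using weights supported in $(0,\e)$
in~\eqref{equ:tri}, we get
\[
 \|g_j\|_{L^p(0,\e)}\le\|\La_j^*\|_{L^p(0,\e)}+\|\La^*\|_{L^p(0,\e)}.
\]
On $(\e,1)$ we have $g_j\le\e^{-1}\dd_1(\f_j,\f)\to0$. Hence
$\limsup_j\dd_p(\f_j,\f)\le2\|\La^*\|_{L^p(0,\e)}$, and we let $\e\to0$.

In case (ii) we may assume $\sup\f_j=\sup\f=0$, so that $\La_j,\La\le0$. Pick
$\p\in\cH_\Q$ with $\p\ge\f$. By~\cite[Lemma~4.26]{BJ22}, $\sup(\f_j-\p)$ is
achieved on a finite subset of $\Xdiv$ that only depends on $\p$. Thus
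$\f_j\le\p+o(1)$, and $\La_j\le\La(\p,0)+o(1)$. Since $\dd_1(\p,\f)$ can be made
arbitrarily small, Lemma~\ref{lem:lip} shows that $(\La_j-\La)_+\to0$ in $L^1$.
Then $(|\La|^p-|\La_j|^p)_+$ tends to $0$ in measure, and also in $L^1$, being
dominated by $|\La|^p$. By assumption $\int|\La_j|^p\to\int|\La|^p$, so
$|\La_j|^p\to|\La|^p$ in $L^1$, and hence $\La_j\to\La$ in $L^p$. In particular
$\en(\f_j)\to\en(\f)$. Thus $\dd_1(\f_j,\f)\to0$ by (P2), and we are in
case~(i).
\end{proof}

\begin{proof}[Proof of Theorem~A~(i) and~(ii)]
Suppose that $\f_j$ decreases to $\f$ in $\cE^p$. By Theorem~C,
$\dd_p(\f_j,\f)\le\|\f_j-\f\|_{L^p(\MA(\f))}$. The functions $\f_j-\f$ tend to
$0$ in $L^1(\MA(\f))$ by (P3), and are eventually dominated by $C-\f$ for some
constant $C$. Hence $\dd_p(\f_j,\f)\to0$. Continuity along decreasing nets
clearly determines the extension. The other assertions follow from
Theorem~\ref{thm:compl} and Proposition~\ref{prop:top}~(ii), since
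$\dd_p$-convergence implies weak convergence and convergence of $\jj_p$.
\end{proof}

\begin{proof}[Proof of Corollary~B]
Let $\nu\colon X'\to X$ be the normalization. The codimension of $R_m$ in
$H^0(X',m\nu^\star L)$ is $o(N_m)$. By~\eqref{equ:minmax}, restriction of norms
from $X'$ to $X$ thus preserves spectral measures. For $\f\in\cH_\Q(X)$, the
norm $\IN(\nu^\star\f)$ restricts to $\IN(\f)$, because $\nu^{\mathrm{an}}$ is
onto. Hence $\nu^\star\colon\cH_\Q(X)\to\cH_\Q(X')$ is a $\dd_p$-isometry. Its
image is dense, by (P1) applied to the restrictions of norms on $X'$. The two
spaces therefore have the same completion. Finally, $X'$ has the envelope
property by~\cite[Theorem~A]{FHX26}, so this completion is $\cE^p(X')$.
\end{proof}

\section{Measures of finite $p$-energy}\label{sec:meas}

We now determine the image of $\hE^p$ under the Monge--Amp\`ere operator, and
complete the proof of Theorem~A. The convexity and scaling estimates below are
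modeled on~\cite{GZ07}.

Fix $p\in[1,\infty)$. Let $\cC$ be the convex set of all $\p\in\CPSH$ with
$\sup\p=0$, and put $e(\p):=\|\p\|_{L^p(\MA(\p))}$. By Theorem~C,
\begin{equation}\label{equ:e}
 \kappa_{n,p}\,e(\p)\le\dd_p(\p,0)\le e(\p)\quad\text{for }\p\in\cC.
\end{equation}

\begin{thm}\label{thm:meas}
For a Radon probability measure $\mu$ on $\Xan$, the following are equivalent:
\begin{itemize}
\item[(i)] $\cE^p\subset L^p(\mu)$;
\item[(ii)] there is $C>0$ such that
$\|\p\|_{L^p(\mu)}\le C(1+e(\p))^{p/(p+1)}$ for all $\p\in\cC$;
\item[(iii)] $\mu=\MA(\f)$ for some $\f\in\hE^p$.
\end{itemize}
\end{thm}

\begin{lem}\label{lem:e}
Let $\p\in\cC$.
\begin{itemize}
\item[(i)] If $\p$ is a convex combination of $\p_1,\dots,\p_l\in\cC$, then
$e(\p)\le2^{n+1}\max_je(\p_j)$.
\item[(ii)] For $t\in[0,1]$ we have $e(t\p)^p\le2^nt^{p+1}e(\p)^p$.
\item[(iii)] The function $\rho:=1-(1-\p)^{1/p}$ lies in $\cC$, and
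$e(\rho)^p\le(n+1)|\en(\p)|$.
\end{itemize}
\end{lem}

\begin{proof}
Theorem~\ref{thm:comp}~(i) contains the comparison principle: for
$\f,\f'\in\CPSH$ and $G$ increasing,
\begin{equation}\label{equ:CP}
 \int G(\f-\f')\MA(\f)\le\int G(\f-\f')\MA(\f').
\end{equation}
Expanding $\MA(t\p+(1-t)0)$ into mixed Monge--Amp\`ere measures gives
\begin{equation}\label{equ:expand}
 \MA(\p)\le2^n\MA(\p/2),\qquad\MA(t\p)\le\delta_{\vtriv}+2^nt\MA(\p/2).
\end{equation}

In (i), we have $|\p_j|\le|\p|/2+(\p/2-\p_j)_+$. By~\eqref{equ:expand}
and~\eqref{equ:CP},
\[
 \int(\p/2-\p_j)_+^p\MA(\p)\le2^n\int(\p/2-\p_j)_+^p\MA(\p_j)\le2^ne(\p_j)^p.
\]
Thus $e(\p)\le\max_j\|\p_j\|_{L^p(\MA(\p))}\le e(\p)/2+2^n\max_je(\p_j)$, which
proves (i).

Applying~\eqref{equ:CP} to $\p/2$ and $\p$ gives
$\int|\p|^p\MA(\p/2)\le e(\p)^p$. Since $\p(\vtriv)=0$, (ii) follows
from~\eqref{equ:expand}.

The function $x\mapsto1-(1-x)^{1/p}$ is convex on $\R_{\le0}$, with slopes in
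$(0,1/p]$. So $\rho$ is a uniform limit of finite maxima of functions $t\p+a$
with $t\in[0,1]$, and $\rho\in\cC$. If $p=1$ then $\rho=\p$. If $p>1$, then
$|\rho|^p$ is an increasing function of $\rho-\p$, and~\eqref{equ:CP} applies.
In both cases,
\[
 e(\rho)^p\le\int|\rho|^p\MA(\p)\le\int|\p|\MA(\p)\le(n+1)|\en(\p)|.
\]
The last step holds because $\en(\p)$ is the average of the integrals of
$\p\le0$ against $n+1$ measures, one of which is $\MA(\p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meas}]
Assume (iii), and let $\p\in\cE^p$. Then $\dd_p(\p,\f)<\infty$, so
$\p-\f\in L^p(\mu)$ by Corollary~\ref{cor:tau}. As $\f\in L^p(\mu)$, we get (i).

Assume (i). We claim that
$A:=\sup\{\|\p\|_{L^p(\mu)}\mid\p\in\cC,\ e(\p)\le1\}$ is finite. Otherwise,
choose $\p_j\in\cC$ with $e(\p_j)\le1$ and $\|\p_j\|_{L^p(\mu)}\ge4^j$. The
partial sums of $\p:=\sum_{j\ge1}2^{-j}\p_j$ form a decreasing sequence in
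$\cC$. It is $\dd_p$-bounded by Lemma~\ref{lem:e}~(i) and~\eqref{equ:e}, and in
particular has bounded energy. So $\p\in\cE^1$, and $\p\in\cE^p$ by
Lemma~\ref{lem:dtau} and~\eqref{equ:Ep}. But $\|\p\|_{L^p(\mu)}\ge2^j$ for all
$j$, a contradiction. For any $\p\in\cC$, now take
$t:=(2^n(1+e(\p))^p)^{-1/(p+1)}$. Then $e(t\p)\le1$ by Lemma~\ref{lem:e}~(ii),
so $\|\p\|_{L^p(\mu)}\le A/t$. This is (ii).

Finally, assume (ii). For $\p\in\cC$ and $\rho$ as in Lemma~\ref{lem:e}~(iii),
we have $|\p|\le(1+|\rho|)^p$, and hence
\[
 \int|\p|\,d\mu\le\big(1+\|\rho\|_{L^p(\mu)}\big)^p
 \le C'\big(1+|\en(\p)|\big)^{p/(p+1)}.
\]
So $\en(\p)-\int\p\,d\mu$ is bounded above on $\cC$, and $\mu$ has finite
energy. By~\eqref{equ:MAbij}, $\mu=\MA(\f)$ with $\f\in\hE^1$. After a
translation, $\f$ is the $\dd_1$-limit of a sequence $\f_j\in\cC$.

Fix $t>0$, and set $\rho_j:=\max\{\f_j,-t\}\in\cC$ and
$A_t:=\|\max\{\f,-t\}\|_{L^p(\mu)}\le t$. By (P3),
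$\|\rho_j\|_{L^p(\mu)}\to A_t$. By monotonicity,
$0\ge\La(\rho_j,0)\ge\max\{\La(\f_j,0),-t\}$. Theorem~\ref{thm:comp}~(i) gives
$\f_\star\mu\preceq\sigma(\f,0)$, and therefore
\[
 \limsup_j\dd_p(\rho_j,0)\le\|\max\{\La(\f,0),-t\}\|_{L^p}\le A_t.
\]
Applying (ii) to $\rho_j$ and using~\eqref{equ:e}, we obtain
$A_t\le C(1+A_t/\kappa_{n,p})^{p/(p+1)}$. This bounds $A_t$ independently of
$t$. Thus $\f\in L^p(\mu)$, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem~A~(iii) and~(iv)]
By Theorem~\ref{thm:meas}, the two definitions of $\cM^1$ agree,
and~\eqref{equ:MAbij} restricts to a bijection $\hE^p/\R\to\cM^p$. We use it to
transport $\qd_p$ to $\cM^p$. Since $\hE^p$ is complete and
$\dd_p(\f+a,\f)=|a|$, this gives a complete metric $\dd_p\ge\dd_1$. The space
$\hE^p$ contains $\cE^p$ and the image of $\cN_\R$, by~\eqref{equ:Ep}, and
$\cH_\Q$ is dense in it. This proves everything except uniqueness.

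Let $\dd'$ be another metric as in (iii). Any $\mu\in\cM^p$ is the $\dd'$-limit
of a sequence in $\MA(\cE^p)$. This sequence is $\dd_p$-Cauchy and
$\dd_1$-converges to $\mu$, so it also $\dd_p$-converges to $\mu$. Hence
$\dd'=\dd_p$.
\end{proof}

\section{The Finsler formula}\label{sec:finsler}

In this last section we prove Theorem~D. The functional
\[
 \ii(\f,\p):=\int(\f-\p)\big(\MA(\p)-\MA(\f)\big)
\]
is continuous on $\hE^1\times\hE^1$ by Lemma~\ref{lem:cont}, and is unchanged by
translation of either variable. It controls the difference between $\dd_p$ and
the length of an affine segment. We will construct almost geodesic chains along
which its sum is small.

\begin{lem}\label{lem:segment}
Let $\p,\p'\in\CPSH$ and $u:=\p'-\p$. For all $t\in[0,1]$ we have
\[
 \|u\|_{L^p(\MA(\p+tu))}\le\dd_p(\p,\p')+\ii(\p,\p')^{1/p}(2\sup|u|)^{1-1/p}.
\]
\end{lem}

\begin{proof}
Let $q_t$ be the quantile function of $u_\star\MA(\p+tu)$. By
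Theorem~\ref{thm:comp}~(i), both $q_t$ and $\La(\p',\p)$ lie between $q_1$ and
$q_0$. It remains to note that $\int(q_0-q_1)=\ii(\p,\p')$ and
$0\le q_0-q_1\le2\sup|u|$.
\end{proof}

\begin{lem}\label{lem:chain}
Let $(\gamma_s)_{s\in S}$ be norms indexed by a finite set $S\subset[0,1]$, and
let $h>0$. Set $\xi_j:=\min_{s\in S}\{\gamma_s-sjh\}$. Then
$\sum_{j=0}^{K-1}\ii(\xi_j,\xi_{j+1})\le h$ for all $K\ge1$.
\end{lem}

\begin{proof}
By (P1), (P5) and the continuity of $\wedge$ and $\ii$, we may assume
$\gamma_s=\chi_{c^s}$ for a common finite set $\Sigma$. Then
$\xi_j=\chi_{c(j)}$, where $c_i(j)=\min_s\{c^s_i-sjh\}$. The coordinates of
$\Delta_j:=c(j+1)-c(j)$ lie in $[-h,0]$, and they decrease with $j$, by
concavity. Set $\mu^j:=\mu(c(j))$. By~\eqref{equ:orth},
$\ii(\xi_j,\xi_{j+1})\le\Delta_j\cdot(\mu^j-\mu^{j+1})$. Summation by parts
gives
\[
 \sum_{j=0}^{K-1}\ii(\xi_j,\xi_{j+1})
 \le\Delta_0\cdot\mu^0-\Delta_{K-1}\cdot\mu^K
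 +\sum_{j=1}^{K-1}(\Delta_j-\Delta_{j-1})\cdot\mu^j\le h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~D]
Let $(\f_t)$ be a piecewise $C^1$ path. At a point $t$ where it is
differentiable, the upper bound in Theorem~C and the weak continuity of
$\MA(\f_{t'})$ give
\[
 \limsup_{t'\searrow t}\frac{\dd_p(\f_{t'},\f_t)}{t'-t}
 \le\|\dot\f_t\|_{L^p(\MA(\f_t))}.
\]
Since $t\mapsto\dd_p(\f_0,\f_t)$ is Lipschitz, the length of the path is at
least $\dd_p(\f_0,\f_1)$.

For the converse we may assume $\f_0,\f_1\in\cH_\R$, because the length of an
affine segment is at most the supnorm distance of its endpoints. Set
$M:=\sup|\f_1-\f_0|$, $\gamma_0:=\IN(\f_0)$ and $\gamma_1:=\IN(\f_1)$. Choose a
joint orthogonal basis of each $R_m$. For $s\in[0,1]$, let $\gamma_s$ be
diagonal in this basis, with values $(1-s)\gamma_0+s\gamma_1$ on it. This is the
geodesic of norms of~\cite{BLXZ23,Reb22}. It lies in $\cN_\R$, since its
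filtration is
\[
 \{\gamma_s\ge\la\}=\sum_{(1-s)a+sb\ge\la}
 \{\gamma_0\ge a\}\cap\{\gamma_1\ge b\}.
\]
Fix $\e>0$, and consider its Moreau--Yosida regularization in time,
\[
 \eta_t:=\inf_{s\in[0,1]}\Big\{\gamma_s+\frac{(s-t)^2}{2\e}\Big\}\in\cN_\R,
 \qquad t\in[0,1].
\]
This norm is diagonal in the same bases. If $x\in R_m$ is a basis vector and
$\gamma_1(x)-\gamma_0(x)=m\la$, then $|\la|\le M$ and
\[
 \eta_t(x)=\gamma_0(x)+m\,g_t(\la),\qquad
 g_t(\la):=\min_{s\in[0,1]}\Big\{s\la+\frac{(s-t)^2}{2\e}\Big\}.
\]
The minimum is achieved at the point of $[0,1]$ closest to $t-\e\la$. It follows
that $|\partial_tg_t(\la)|\le|\la|$ and $|g_t(\la)-t\la|\le\e M^2/2$. In
particular,
\begin{equation}\label{equ:eta1}
 \dd_p(\eta_t,\eta_{t'})\le|t-t'|\dd_p(\f_0,\f_1).
\end{equation}
Up to a translation, $\eta_t$ equals
$\inf_s\{(\gamma_s+\frac{s^2}{2\e})-\frac{st}{\e}\}$. This is a
$\dd_\infty$-limit of minima over finite subsets of $[0,1]$. For any $K\ge1$,
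Lemma~\ref{lem:chain} therefore yields
\begin{equation}\label{equ:eta2}
 \sum_{j=0}^{K-1}\ii(\eta_{j/K},\eta_{(j+1)/K})\le\frac1{K\e}.
\end{equation}

Set $\p_j:=\FS_d(\eta_{j/K})\in\cH_\R$. The estimates for $g_t$ hold in each
degree, so
\[
 \sup|\p_{j+1}-\p_j|\le M/K,\qquad
 \sup|\p_0-\f_0|\le\e M^2/2,\qquad\sup|\p_K-\f_1|\le\e M^2/2.
\]
By Lemma~\ref{lem:segment} and H\"older's inequality, the piecewise affine path
with vertices $\f_0,\p_0,\dots,\p_K,\f_1$ has length at most
\[
 \e M^2+\sum_j\dd_p(\p_j,\p_{j+1})
 +\Big(\sum_j\ii(\p_j,\p_{j+1})\Big)^{1/p}(2M)^{1-1/p}.
\]
As $d\to\infty$, $\p_j$ converges to $\eta_{j/K}$ for $\dd_p$, by (P1).
By~\eqref{equ:eta1} and~\eqref{equ:eta2}, the infimum of the lengths is thus at
most
\[
 \e M^2+\dd_p(\f_0,\f_1)+(K\e)^{-1/p}(2M)^{1-1/p}.
\]
Letting $K\to\infty$ and then $\e\to0$ completes the proof.
\end{proof}

\begin{thebibliography}{BLXZ23}

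\bibitem[BS88]{BS88}
C.~Bennett and R.~Sharpley.
\newblock\emph{Interpolation of operators}.
\newblock Pure and Applied Mathematics, 129. Academic Press, 1988.

\bibitem[BLXZ23]{BLXZ23}
H.~Blum, Y.~Liu, C.~Xu and Z.~Zhuang.
\newblock\emph{The existence of the K\"ahler--Ricci soliton degeneration}.
\newblock Forum Math. Pi \textbf{11} (2023), e9.

\bibitem[BE21]{BE21}
S.~Boucksom and D.~Eriksson.
\newblock\emph{Spaces of norms, determinant of cohomology and Fekete points in
non-Archimedean geometry}.
\newblock Adv. Math. \textbf{378} (2021), 107501.

\bibitem[BJ21]{BJ21}
S.~Boucksom and M.~Jonsson.
\newblock\emph{A non-Archimedean approach to K-stability, I: Metric geometry of
spaces of test configurations and valuations}.
\newblock\texttt{arXiv:2107.11221}.

\bibitem[BJ22]{BJ22}
S.~Boucksom and M.~Jonsson.
\newblock\emph{Global pluripotential theory over a trivially valued field}.
\newblock Ann. Fac. Sci. Toulouse Math. \textbf{31} (2022), 647--836.

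\bibitem[CM15]{CM15}
H.~Chen and C.~Maclean.
\newblock\emph{Distribution of logarithmic spectra of the equilibrium energy}.
\newblock Manuscripta Math. \textbf{146} (2015), 365--394.

\bibitem[Dar15]{Dar15}
T.~Darvas.
\newblock\emph{The Mabuchi geometry of finite energy classes}.
\newblock Adv. Math. \textbf{285} (2015), 182--219.

\bibitem[DGS21]{DGS21}
T.~Darvas, E.~George and K.~Smith.
\newblock\emph{Optimal asymptotic of the $J$ functional with respect to the
$d_1$ metric}.
\newblock\texttt{arXiv:2101.02589}.

\bibitem[FHX26]{FHX26}
Y.~Fang, J.~Han and M.~Xia.
\newblock\emph{The envelope property for unibranch projective varieties}.
\newblock\texttt{arXiv:2611.26301}.

\bibitem[Fin23]{Fin23}
S.~Finski.
\newblock\emph{Geometry at the infinity of the space of positive metrics: test
configurations, geodesic rays and chordal distances}.
\newblock\texttt{arXiv:2305.15300}.

\bibitem[GZ07]{GZ07}
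V.~Guedj and A.~Zeriahi.
\newblock\emph{The weighted Monge--Amp\`ere energy of quasiplurisubharmonic
functions}.
\newblock J. Funct. Anal. \textbf{250} (2007), 442--482.

\bibitem[Ino22]{Ino22}
E.~Inoue.
\newblock\emph{Entropies in $\mu$-framework of canonical metrics and
K-stability, II}.
\newblock\texttt{arXiv:2202.12168}.

\bibitem[Reb22]{Reb22}
R.~Reboulet.
\newblock\emph{Plurisubharmonic geodesics in spaces of non-Archimedean metrics
of finite energy}.
\newblock J. Reine Angew. Math. \textbf{793} (2022), 59--103.

\bibitem[Wu26]{Wu26}
L.~Wu.
\newblock\emph{On the local theory of non-archimedean psh functions}.
\newblock\texttt{arXiv:2609.27610}.

\bibitem[Xia21]{Xia21}
M.~Xia.
\newblock\emph{Partial Okounkov bodies and Duistermaat--Heckman measures of
non-Archimedean metrics}.
\newblock\texttt{arXiv:2112.04290}.

\bibitem[Zha22]{Zha22}
K.~Zhang.
\newblock\emph{Valuative invariants with higher moments}.
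\newblock J. Geom. Anal. \textbf{32} (2022), Paper No.~10.

\end{thebibliography}
\end{document}
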